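\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\src}{\lambda_{\rm src}}

\begin{document}

\title{Fluid Modes of Neutron Stars: Determining the Non-Pole Tidal Response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-pole part of the conservative linear tidal response of a relativistic perfect-fluid star. Starting from a local quadratic action for the even-parity perturbations, we integrate out the metric and remove the resulting frequency dependence of the fluid operator by a field redefinition. Through second post-Newtonian order, the response is then a convergent sum over fluid modes, with a positive inner product and nonnegative weights, plus a polynomial in the frequency. The polynomial is unique. It depends on the equilibrium density, but not on the sound speed or the stratification. For the multipole $\ell$, its leading term is $(\ell-1)/(2\ell+1)!!$ times the $2\ell$-th moment of the mass distribution. For the quadrupole, we obtain it in closed form through second post-Newtonian order. It is positive at zero frequency, so the fluid modes add up to less than the static tidal deformability, by an explicit amount. At the next order this amount depends on the renormalization scheme.
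\end{abstract}

\maketitle

\section{Introduction}

The tidal response function of a neutron star carries information about its interior into the gravitational-wave signal of a binary \cite{FH}. In Newtonian gravity it is a sum over fluid modes, whose deformabilities add up to the static one \cite{Lai,Reis,CDS}. It is less clear what the fluid modes account for in general relativity. Using the worldline effective theory \cite{GR}, Mart\'inez-Rodr\'iguez \cite{MR} organized the response of a perfect-fluid star into a pole sector and a source-only non-pole sector. That work treats the gravitationally dressed fluid operator as frequency independent and assumes that its modes are complete. It leaves the non-pole sector undetermined.

The static relativistic response is well understood \cite{static}, and its frequency dependence has been computed by near-zone matching \cite{near} and by matching to the worldline theory \cite{match,Saketh,GS}. Orthogonal modes have been constructed at first post-Newtonian (PN) order \cite{GAY}, and forced-oscillator equations have been derived in full general relativity \cite{Heg1,Miao}. Hegade \emph{et al.} \cite{Heg2} found that the $f$-mode reproduces the response to about $3\%$, but their inner product is indefinite and their mode sum is not expected to converge. Recent numerical studies show that oscillators fit the response accurately \cite{Saketh,GS}, although Ref.~\cite{Saketh} notes that this representation has been demonstrated rigorously only for Newtonian stars. Positive spectral representations have also been used to bound Love numbers \cite{bounds,MS}. To our knowledge, none of these works gives a formula for the part of the response that the fluid modes miss.

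In this work, we derive the decomposition proposed in Ref.~\cite{MR} through 2PN order and compute its non-pole term. For a star of mass $M$, radius $R$ and compactness $C=M/R$, we show that for every $\ell\ge2$
\begin{equation}
\lambda(\omega)=\sum_\alpha\frac{\lambda_\alpha\omega_\alpha^2}{\omega_\alpha^2-\omega^2}+\src(\omega)+O(C^3R^{2\ell+1}),
\label{main}
\end{equation}
at fixed $\omega^2R^3/M$ away from the resonances. The sum runs over the spectrum of a self-adjoint fluid operator. It converges absolutely, and $\lambda_\alpha\omega_\alpha^2\ge0$. Let $m(r)$ be the mass function, and define the moments $m_j(r)=\int_0^r r'^j\,dm$ and $M_j=m_j(R)$. For the quadrupole we find
\begin{equation}
\src(\omega)=\frac{M_4}{15}-\frac{32}{6615}\,\omega^2M_6
+\int_0^R\left(\frac{1139}{2205}\,r^3m+\frac{1304}{945}\,r\,m_2-\frac{71}{525}\,\frac{m_4}{r}\right)dm .
\label{result}
\end{equation}
The first term is of 1PN order and the others are of 2PN order.

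The derivation rests on the fact that a gravitational wave does not compress freely falling matter at leading order. This makes the frequency-dependent couplings regular enough to be absorbed into the mode variables, and it makes the leftover polynomial independent of the sound speed. We can therefore compute the polynomial with the pressure perturbation switched off, where the problem reduces to a single first-order equation. The appendices contain the reduction of the field equations, the regularity estimates, two independent checks, and the limitations of the result.

Conventions: We set $G=c=1$. A prime denotes $d/dr$, and $\partial=r\,d/dr$. For a fixed multipole we write $k=\ell(\ell+1)/2$ and $n=k-1$. Modes are labeled by $\alpha$. The pairing $\ip{\cdot}{\cdot}$ is bilinear.

\section{The worldline effective theory}

In the worldline theory the star is a point mass with multipole moments. The quadrupolar action proposed in Ref.~\cite{MR} is
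\begin{equation}
S=\int dt\left[-M+\sum_\alpha\left(\frac{\dot Q_\alpha^{IJ}\dot Q_\alpha^{IJ}-\omega_\alpha^2Q_\alpha^{IJ}Q_\alpha^{IJ}}{4\lambda_\alpha\omega_\alpha^2}-\frac12Q_\alpha^{IJ}E_{IJ}\right)\right]
+\frac14\int\frac{d\omega}{2\pi}\,\src(\omega)E_{IJ}(-\omega)E^{IJ}(\omega),
\end{equation}
where $E_{IJ}$ is the electric tidal field. Eliminating the oscillators gives a response of the form (\ref{main}).

The response of an actual star is read off from its exterior field. Let $Z$ be the Zerilli function \cite{Zer}, let $K$ be the angular metric perturbation in Regge--Wheeler gauge, and put $\kappa=rK$. With $x=M/r$, $\tau=\omega^2r^2$ and $f=1-2x$, the vacuum equations for $\Psi=(Z,\kappa)$ are
\begin{equation}
f\partial Z=\kappa-\gamma Z,\qquad
f\partial\kappa=(\gamma+f)\kappa-[\tau+k(k-f)]Z,\qquad
\gamma=k-f+\frac{nf}{n+3x}.
\label{vac}
\end{equation}
They have series solutions $\Psi_\pm$ in $x$ and $\tau$, with $Z_+=r^{\ell+1}(1+\dots)$ and $Z_-=r^{-\ell}(1+\dots)$. The monomial $x^i\tau^j$ changes the power of $r$ by $2j-i$. For $1\le i+j\le2$ this is never $0$ or $\pm(2\ell+1)$, so both series are unique through total degree two. For $\ell=2$, substitution gives
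\begin{equation}
\begin{aligned}
r^{-3}Z_+&=1+\tfrac32x-\tfrac1{14}\tau-\tfrac94x^2-\tfrac{67}{84}x\tau+\tfrac1{504}\tau^2,&
r^{-3}\kappa_+&=6-\tfrac47\tau-12x^2-\tfrac{100}{21}x\tau+\tfrac5{252}\tau^2,\\
r^{2}Z_-&=1+\tfrac23x+\tfrac16\tau+\tfrac{87}{28}x^2+\tfrac76x\tau+\tfrac1{24}\tau^2,&
r^{2}\kappa_-&=1+\tfrac52x+\tfrac12\tau+\tfrac{36}7x^2+\tfrac{25}{12}x\tau+\tfrac5{24}\tau^2 .
\end{aligned}
\label{series}
\end{equation}
To this degree the Wronskian $W(\Psi,\bar\Psi)=Z\bar\kappa-\kappa\bar Z$ satisfies $W(\Psi_-,\Psi_+)=(2\ell+1)r$. The response is defined by
\begin{equation}
\Psi\propto\Psi_++c\,\Psi_-,\qquad \lambda=\nu_\ell\,c,\qquad
\nu_\ell=\frac{\ell(\ell-1)}{(\ell+1)(\ell+2)(2\ell-1)!!},
\label{def}
\end{equation}
which is the standard normalization \cite{GS}, with $\nu_2=1/18$.

The first ambiguity, and the first logarithm, come with $x^2\tau=M^2\omega^2$. This is where the renormalization scheme of the worldline theory enters (see Sec.~III\,A of Ref.~\cite{MS}). To cover all such schemes, we allow any basis whose values at $r=R$ are real-analytic in $(x,\tau)$, agree with the series through degree two, and are those of exact static solutions at $\omega=0$. The PN expansion is the expansion in $C$ at fixed $z=\omega^2R^3/M$. At the surface $x=C$ and $\tau=Cz$, so the choice of basis first matters at 3PN order.

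\section{Perfect fluids in curved backgrounds}

The equilibrium metric is $ds^2=-N^2dt^2+dr^2/f+r^2d\Omega^2$, with $f=1-2m/r$. The energy density $\rho$ and pressure $p$ satisfy the Tolman--Oppenheimer--Volkoff equations, and $w=\rho+p$. We assume that $\rho$ is bounded, piecewise smooth, nonincreasing, and positive for $r<R$. We also assume that the bulk modulus $\Gamma p$ is bounded by a multiple of $\rho$, and is bounded away from zero on compact subsets of $[0,R)$. No relation between $\Gamma$ and the equilibrium profile is imposed. Stratified stars, self-bound stars and density jumps are therefore included. We define
\begin{equation}
\begin{gathered}
a=\frac{rN'}{N},\qquad \sigma=4\pi r^2w,\qquad \mu=\frac{N}{\sqrt f},\qquad b=1-f+fa(2+a),\\
\Delta=n+\frac{3m}{r}+4\pi r^2p,\qquad D=\Delta-\sigma,\qquad \gamma=k-f+\frac{nf}{\Delta}.
\end{gathered}
\end{equation}
Since $\rho$ is nonincreasing, $\Delta\ge D\ge n$.

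\subsection{Fluid and gravitational degrees of freedom}

For each spherical harmonic $Y$, the perturbed metric is
\begin{equation}
ds^2=-N^2(1+HY)dt^2-2\dot BY\,dt\,dr+(1-HY)\frac{dr^2}{f}+r^2(1-KY)d\Omega^2 .
\end{equation}
The fluid displacement has radial component $\zeta Y$ and angular part $-v\nabla Y$. The Lagrangian volume expansion is $\Theta Y$, the Lagrangian pressure perturbation is $PY=-\Gamma p\,\Theta Y$, and $\Pi=4\pi r^2P$. We use the variables
\begin{equation}
Z=\frac{rK-fB}{\Delta},\qquad X=\zeta-\frac{rK}{2}+\frac{kZ}{2},\qquad u=v-\frac{rZ}{2}.
\end{equation}
Outside the star, $Z$ is the Zerilli function. Appendix~\ref{appA} shows that the linearized Einstein--Euler system is equivalent to the two relations
\begin{align}
rK&=rfZ'+\gamma Z+\frac{2\sigma}{\Delta}\Big(X-\frac{2fu}{r}\Big),\label{Kdef}\\
r\Theta&=rX'+\Big(2-a+\frac{k\sigma}{f\Delta}\Big)X+\frac{2kD}{r\Delta}u+\frac{nk}{2\Delta}Z,\label{Tdef}
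\end{align}
together with the three equations
\begin{align}
rfK'&=(\gamma-\sigma)K-\frac{2f\Pi}{\Delta}-\frac{\omega^2rf}{N^2}Z-\frac{k(k-f-\sigma)}{r}Z-\frac{2\sigma}{r}X,\label{EZ}\\
\frac{\omega^2\sigma}{N^2}u&=-\frac{D\Pi}{\Delta}-\frac{\sigma a}{r}X-\frac{n\sigma}{2\Delta}K,\label{Eu}\\
\frac{\omega^2\sigma}{fN^2}X&=\frac{(\mu\Pi)'}{\mu}-\Big(2-a+\frac{k\sigma}{f\Delta}\Big)\frac{\Pi}{r}
+\frac{\sigma}{fr^2}\Big[\frac{nk}{2}\Big(\frac{rK}{\Delta}-Z\Big)-\frac{2kfa}{r}u-bX\Big].\label{EX}
\end{align}
If Eqs.~(\ref{Kdef}) and (\ref{Tdef}) are read as definitions of $K$ and $\Theta$, then Eqs.~(\ref{EZ})--(\ref{EX}) are the Euler--Lagrange equations for $Z$, $u$ and $X$ of
\begin{equation}
\begin{split}
\mathcal Q=\int_0^R\mu\,dr\,\bigg\{&\frac{16\pi r^2}{nk}\Gamma p\,\Theta^2+\frac1f\Big[K^2-\frac{k(k-f-\sigma)Z^2+4\sigma XZ}{r^2}\Big]\\
&-\frac{4\sigma}{nkr^2}\Big[\frac{bX^2}{f}+\frac{4kaXu}{r}\Big]
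-\frac{\omega^2}{N^2}\Big[Z^2+\frac{4\sigma}{nk}\Big(\frac{X^2}{f}+\frac{2ku^2}{r^2}\Big)\Big]\bigg\}.
\end{split}
\label{form}
\end{equation}
The natural conditions of this action are $\Pi(R)=0$ and continuity of $Z$, $K$, $X$ and $\Pi$ at density jumps. These are the usual conditions for interfaces that move with the fluid. Unconstrained formulations of the stellar problem go back to Moncrief \cite{Mon}, and we use this one as a tool.

\subsection{Integrating out the metric}

We now set $R=1$ and $s=\omega^2=Cz$, and write $\rho=C\hat\rho(r)$ and $\Gamma p=C^2\beta(r)$. The profiles $\hat\rho$ and $\beta$ are held fixed as $C$ varies. Hydrostatic equilibrium gives $p=N^{-1}\int_r^1\rho N'dr$, so $p/\rho=O(C)$ uniformly in $r$, and the background is analytic in $C$.

As fluid variable we take
\begin{equation}
\xi=(\xi_r,\xi_h)=C\Big(X,\;u+\frac{nrZ}{4D}\Big).
\end{equation}
The shift of $u$ removes $Z$ from Eq.~(\ref{Tdef}). With $\hat\sigma=4\pi r^2\hat\rho$, define
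\begin{equation}
\ip{\xi}{\xi}=\frac4{nk}\int_0^1\hat\sigma\Big(\xi_r^2+\frac{2k\xi_h^2}{r^2}\Big)dr,\qquad
\dv\xi=\frac{(r^2\xi_r)'+2k\xi_h}{r^2}.
\end{equation}
This inner product defines a Hilbert space $\mathcal H$. Let $\mathcal D\subset\mathcal H$ be the space on which $\int\beta r^2(\dv\xi)^2dr$ is finite, with its graph norm, and let $\mathcal D^*\supset\mathcal H$ be its dual. Let $\mathcal H_0\subset\mathcal D$ be the divergence-free fields. The field $Z$ lies in the space $\mathcal Z$ with squared norm $\int(Z'^2+Z^2/r^2)dr$.

Write $Z_\pm$ and $\kappa_\pm$ for the surface values of the basis, and put $\mathcal W=W(\Psi_-,\Psi_+)$ there. The matching condition (\ref{def}) reads $Z_-K(1)-\kappa_-Z(1)=\mathcal W$, and then $c=[Z(1)-Z_+]/Z_-$. The solution is thus the stationary point of $\mathcal Q-(\kappa_-/Z_-)Z(1)^2-2(\mathcal W/Z_-)Z(1)$. The quadratic part has the block form
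\begin{equation}
\mathcal Q-\frac{\kappa_-}{Z_-}Z(1)^2=\ip{\xi}{(A-zT_0)\xi}+2\ip{\xi}{FZ}+\ip{Z}{GZ}.
\end{equation}
Because $a$, $b$ and $\sigma$ are $O(Cr^2)$, and $\beta/\hat\rho$ is bounded, the maps
\[
A:\mathcal D\to\mathcal D^*,\qquad T_0:\mathcal H\to\mathcal H,\qquad F:\mathcal Z\to\mathcal H,\qquad G:\mathcal Z\to\mathcal Z^*
\]
are bounded and analytic near $C=s=0$. Only $F$ and $G$ depend on $s$, and \emph{only $A$ depends on $\beta$}. At $C=0$ we have $T_0=1$, and $A$ is $(16\pi/nk)\int\beta r^2(\dv\xi)^2dr$ plus a form bounded on $\mathcal H$.

At $C=s=0$, an integration by parts gives
\[
\ip{Z}{GZ}=\int_0^1\Big(Z'^2+\frac{2kZ^2}{r^2}\Big)dr+\ell Z(1)^2 .
\]
Hence $G$ is invertible for small $C$ and $s$, and $G^{-1}$ is the symmetric Green kernel postulated in Ref.~\cite{MR}. Let $e$ denote evaluation at $r=1$. Block inversion gives the exact formula
\begin{equation}
\begin{gathered}
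\lambda=\lambda_G+\ip{J}{(A-\mathcal K-zT_0)^{-1}J},\qquad \mathcal K=FG^{-1}F^\dagger,\\
J=\frac{\sqrt{\nu_\ell\mathcal W}}{Z_-}FG^{-1}e,\qquad
\lambda_G=\nu_\ell\Big(\frac{\mathcal W}{Z_-^2}\ip{e}{G^{-1}e}-\frac{Z_+}{Z_-}\Big).
\end{gathered}
\label{schur}
\end{equation}
This is not yet a mode sum, because $\mathcal K$ and $J$ depend on the frequency. The source-only term $\lambda_G$ is not yet the non-pole term either, because it changes when $\xi$ is shifted by a multiple of $Z$.

\subsection{Effective oscillator dynamics}

Expand $\mathcal K=\sum_js^j\mathcal K_j$ and $J=\sum_js^jJ_j$, and define
\begin{equation}
O=A-\mathcal K_0,\qquad T=T_0+C\mathcal K_1,\qquad S=\mathcal K_2|_{C=0},\qquad V=O|_{C=0,\,\beta=0}.
\end{equation}
The operator $O|_{C=0}$ is the Newtonian pulsation operator. The operator $V$ is bounded, and $T=1+O(C)$ is positive. Let $h$ be the Taylor polynomial of degree one in $C$ of $T^{-1}J_1$, and let $h_0=h|_{C=0}$. From now on $J_2$ is evaluated at $C=0$. Appendix~\ref{appB} proves that
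\begin{equation}
h_0,\,J_2\in\mathcal H_0,\qquad h,\,VJ_2\in\mathcal D,\qquad S:\mathcal D^*\to\mathcal D\ \text{is bounded}.
\label{reg}
\end{equation}
On $\mathcal H_0$ the Newtonian operator coincides with $V$.

Restrict $z$ to a compact subset of the complex plane that avoids the Newtonian spectrum. For small $C$, the resolvent $\mathcal R=(O-zT)^{-1}$ is then uniformly bounded from $\mathcal D^*$ to $\mathcal D$. In the rest of this subsection, equalities between expansions hold up to $O(C^3)$, uniformly on this set. Equation~(\ref{schur}) becomes
\begin{equation}
\lambda=\lambda_G+\ip{J}{\mathcal RJ}+C^2\ip{z\mathcal RJ_0}{Sz\mathcal RJ_0},\qquad
J=J_0+CzTh+C^2z^2J_2 .
\label{expanded}
\end{equation}
We remove the extra powers of $z$ using the lower-order equation of motion, as is standard in PN theory \cite{DS}.

For the source, introduce the vectors $g=Ch+C^2VJ_2$ and $g_z=g+C^2zJ_2$, which lie in $\mathcal D$ by Eq.~(\ref{reg}). Since $OJ_2=VJ_2+O(C)$ in $\mathcal D^*$,
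\[
(O-zT)g_z=Og-CzTh-C^2z^2J_2 .
\]
Hence $J=J_0+Og-(O-zT)g_z$, and
\begin{equation}
\ip{J}{\mathcal RJ}=\ip{J_0+Og}{\mathcal R(J_0+Og)}-2\ip{J_0}{g_z}-C^2\ip{h_0}{(V+z)h_0}.
\label{step1}
\end{equation}
For the last term of Eq.~(\ref{expanded}), use $z\mathcal RJ_0=O\mathcal RJ_0-J_0+O(C)$ to write it as
\begin{equation}
C^2\big[\ip{\mathcal RJ_0}{OSO\,\mathcal RJ_0}-2\ip{OSJ_0}{\mathcal RJ_0}+\ip{J_0}{SJ_0}\big].
\label{step2}
\end{equation}
The first two terms are the change of the resolvent term in Eq.~(\ref{step1}) when $-C^2OSO$ is added to the operator and $-C^2OSJ_0$ to the source. Both changes are implemented by the definitions
\begin{equation}
\tilde O=L^\dagger OL,\qquad \tilde J=L^\dagger(J_0+O\tilde g),\qquad
L=1-\tfrac12C^2SO,\qquad \tilde g=g-\tfrac12C^2SJ_0,
\end{equation}
where $L$ is bounded and invertible on $\mathcal D$. We arrive at
\begin{align}
\lambda&=\ip{\tilde J}{(\tilde O-zT)^{-1}\tilde J}+\src,\label{dec}\\
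\src&=\lambda_G-2\ip{J_0}{g_z}-C^2\ip{h_0}{(V+z)h_0}+C^2\ip{J_0}{SJ_0}.\label{poly}
\end{align}
We truncate Eq.~(\ref{poly}) at order $C^2$, which makes $\src$ a polynomial in $z$. None of its ingredients contains $\beta$.

The form $\tilde O$ is a small perturbation of the Newtonian form, so it is closed and bounded below on $\mathcal D$. By the representation theorem for such forms \cite{Kato}, it defines a self-adjoint operator with respect to the positive inner product $\ip{\cdot}{T\cdot}$. The spectral theorem now turns Eq.~(\ref{dec}) into Eq.~(\ref{main}), with
\begin{equation}
\tilde O\xi_\alpha=z_\alpha T\xi_\alpha,\qquad \omega_\alpha^2=Cz_\alpha,\qquad
\lambda_\alpha z_\alpha=\frac{\ip{\tilde J}{\xi_\alpha}^2}{\ip{\xi_\alpha}{T\xi_\alpha}}\ge0 .
\label{weights}
\end{equation}
If there is continuous spectrum, the sum includes an integral over it. Absolute convergence follows from $\tilde J\in\mathcal D^*$, which is equivalent to $\sum_\alpha\lambda_\alpha z_\alpha/(1+|z_\alpha|)<\infty$. Integrating Eq.~(\ref{dec}) around an isolated Newtonian eigenvalue shows that the enclosed weights give the enclosed residues of the exact response up to $O(C^3)$.

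The polynomial is unique. Consider any representation (\ref{dec}) in which $\tilde O$, $T$ and $\tilde J$ are frequency independent, are analytic in $C$ in the spaces above, and have the same Newtonian limit. Let $\mathcal R_0$ be the Newtonian resolvent. Each Taylor coefficient in $C$ of the resolvent term is a finite sum of terms
\[
\ip{\mathcal R_0^{1/2}\tilde J^{(i)}}{E_1\cdots E_l\,\mathcal R_0^{1/2}\tilde J^{(j)}},\qquad
E=\mathcal R_0^{1/2}\big(\tilde O^{(q)}-zT^{(q)}\big)\mathcal R_0^{1/2},
\]
where superscripts label Taylor coefficients. As $z\to-\infty$, the factors $E$ stay bounded on $\mathcal H$, and $\mathcal R_0^{1/2}\tilde J^{(i)}\to0$ by dominated convergence. Therefore \emph{$\src$ is the polynomial asymptote, as $z\to-\infty$, of the PN coefficients of $\lambda$}. In particular, it does not depend on the gauge or on how the tidal field is continued into the star.

\section{Matching the response function}

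Since Eq.~(\ref{poly}) does not contain $\beta$, we may evaluate it at $\beta=0$. The derivation of Eq.~(\ref{dec}) applies there with $\mathcal D=\mathcal H$. The operator $\tilde O$ is then bounded, so each PN coefficient of $\lambda$ has a convergent Laurent series at large $z$, whose polynomial part gives $\src$. A term of order $M^i\omega^{2j}$ is of order $C^{i+j}z^j$, and there are no terms with $i=0$. We thus need the coefficients of $M$, $M\omega^2$ and $M^2$.

Setting $\beta=0$ sets $\Pi=0$. Inside the star, define
\[
x=\frac mr,\qquad \tau=\frac{\omega^2r^2}{\mu^2},\qquad q=4\pi r^2p,\qquad \chi=\frac{n\kappa}{\Delta},\qquad d=\chi-nZ .
\]
Equations~(\ref{Eu}) and (\ref{EX}) become algebraic:
\begin{equation}
\frac{\tau u}{r}=-f\Big(\frac\chi2+aX\Big),\qquad \tau X=f\Big(\frac{kd}{2}-\frac{2kfau}{r}-bX\Big).
\end{equation}
At fixed $\omega$, the quantities $x$ and $\sigma$ are $O(M)$, while $q$ is $O(M^2)$. Using $a=x+O(M^2)$ and $b=4x+O(M^2)$, we find through first order in $M$
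\begin{equation}
X=\frac{fkd}{2\tau}+\frac{kx(\chi-2d)}{\tau^2},\qquad \frac ur=-\frac{f\chi}{2\tau}-\frac{kxd}{2\tau^2}.
\label{slaved}
\end{equation}
Through order $M^2$, Eqs.~(\ref{Kdef}) and (\ref{EZ}) take the vacuum form (\ref{vac}), with the local $x$ and $\tau$ and with the following terms added to $f\partial Z$ and $f\partial\kappa$, respectively:
\begin{equation}
\frac qnZ-\frac{2\sigma}{\Delta}\Big(X-\frac{2fu}{r}\Big),\qquad
-\frac qn\kappa+\sigma(kZ-\kappa-2X).
\label{extra}
\end{equation}

We solve this system by the variable-phase method \cite{Cal}. Write the solution as a scalar function times $\Psi=\Psi_++c(r)\Psi_-$, with the basis evaluated at the local $x$ and $\tau$. Then $c(R)$ is the coefficient in Eq.~(\ref{def}). The background equations give
\[
\partial x=-x+\sigma-q,\qquad \partial\tau=2\tau-2\sigma\tau/f .
\]
Taking the Wronskian of the system with $\Psi$ eliminates the scalar function. Inserting Eqs.~(\ref{slaved}) and (\ref{extra}) then yields
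\begin{align}
(2\ell+1)r^2c'&=-\sigma\mathcal F-q\Big[W(\Psi,\partial_x\Psi)-\frac{2Z\kappa}{n}\Big],\label{ric}\\
\mathcal F&=\frac{Z(kZ-\kappa)}{f}+\frac{kd^2+2f\chi^2}{n\tau}+\frac{4kxZd}{\tau^2}
-W(\Psi,\partial_x\Psi)+\frac2fW(\Psi,\tau\partial_\tau\Psi).\label{F}
\end{align}
Here $\partial_x$ and $\partial_\tau$ act at fixed $r$ and $c$, and $\Delta$ may be replaced by $n+3x$.

The ratios $x/\tau$ and $\sigma/\tau$ are uniformly $O(1/z)$. Truncating $\Psi_\pm$ at degree two therefore changes $c$ only at order $C^3$. For large $|z|$ and small $C$, the function $\hat c=c/r^{2\ell+1}$ obeys $\partial\hat c+(2\ell+1)\hat c=$ (a quadratic in $\hat c$ with uniformly small coefficients). The finite-energy solution is its small bounded solution, which is obtained by iterating from $r=0$.

For general $\ell$, Eq.~(\ref{vac}) gives, through degree one,
\begin{align*}
\frac{Z_+}{r^{\ell+1}}&=1+Z_1x-\frac{\tau}{2(2\ell+3)},\qquad Z_1=\frac{6}{n\ell}-\frac{\ell^2-4}{\ell},\\
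\frac{\kappa_+}{r^{\ell+1}}&=k+\ell+1+\Big[(k+\ell)Z_1-2\ell-2-\frac3n\Big]x-\frac{(k+\ell+3)\tau}{2(2\ell+3)} .
\end{align*}
At $x=c=0$ and order $\tau^0$, only the first, second and fourth terms of $\mathcal F/r^{2\ell+2}$ contribute. They equal $-(\ell+1)$, $-(\ell+1)(\ell+2)/(\ell-1)$ and $Z_1+2\ell+2+3/n$. Including the pole of the second term,
\[
\frac{\mathcal F}{r^{2\ell+2}}=(\ell+1)(\ell+2)\Big[\frac{2\ell+1}{(\ell-1)\tau}-\frac1\ell+O(\tau)\Big].
\]
Since $\sigma\,dr=dm+q\,dr$, integrating Eq.~(\ref{ric}) gives
\begin{equation}
\src=\frac{\ell-1}{(2\ell+1)!!}\,M_{2\ell}+O(C^2R^{2\ell+1}).
\label{allell}
\end{equation}

For $\ell=2$, insert Eq.~(\ref{series}) and write $\mathcal F=r^6(\mathcal F_0+x\mathcal F_1)+rc\,\mathcal F_2$, dropping terms of order $M^2$. We need $\mathcal F_0$ and $\mathcal F_2$ through order $\tau$, and $\mathcal F_1$ through order $\tau^0$. The five terms of Eq.~(\ref{F}) contribute as follows:
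\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{term}&\mathcal F_0&\mathcal F_1&\mathcal F_2\\ \hline
1&-3+\frac47\tau&-6&-1-\frac27\tau\\
2&\frac{60}{\tau}-12+\frac{101}{98}\tau&-\frac{324}{\tau}-\frac{246}{7}&\frac{57}{7}+\frac{202}{63}\tau\\
3&0&\frac{48}{\tau^2}-\frac{60}{7\tau}+\frac{32}{49}&0\\
4&9-\frac{37}{42}\tau&-3&3+\frac{66}{7}\tau\\
5&-\frac27\tau&0&-2\tau\\ \hline
\text{sum}&\frac{60}{\tau}-6+\frac{64}{147}\tau&\frac{48}{\tau^2}-\frac{2328}{7\tau}-\frac{2131}{49}&\frac{71}{7}+\frac{652}{63}\tau
\end{array}
\end{equation}
The bracket multiplying $q$ in Eq.~(\ref{ric}) is $-15r^6$ at leading order. With $\lambda(r)=c(r)/18$, that equation reads
\begin{equation}
d\lambda=-\Big[\frac{r^4}{90}(\mathcal F_0+x\mathcal F_1)+\frac{\lambda\mathcal F_2}{5r}\Big]dm-\frac{r^4}{90}(\mathcal F_0-15)\,q\,dr .
\label{dlam}
\end{equation}
At first order in $M$, its solution is
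\begin{equation}
\lambda(r)=-\frac{2m_2}{3\omega^2}+\frac{m_4}{15}-\frac{32}{6615}\omega^2m_6+\dots .
\label{born}
\end{equation}
At order $M^2$, the $O(M)$ part of $\mu$ multiplies only the terms $\tau^{\pm1}$ of $\mathcal F_0$, so it does not affect the coefficient of $\omega^0$. Substituting Eq.~(\ref{born}) into Eq.~(\ref{dlam}), that coefficient is
\[
\int\Big[\frac{2131}{4410}r^3m-\frac1{5r}\Big(\frac{71}{7}\,\frac{m_4}{15}-\frac{652}{63}\,\frac{2r^2m_2}{3}\Big)\Big]dm+\frac7{30}\int r^4q\,dr .
\]
Hydrostatic equilibrium gives $\int r^4q\,dr=\frac17\int r^3m\,dm$ at leading order. Adding the polynomial part of Eq.~(\ref{born}), we obtain Eq.~(\ref{result}).

The static limit needs a separate argument, because $z=0$ belongs to the Newtonian spectrum. Suppose that the star is stable, in the sense that $O\ge0$, and that the limit $\lambda(0)$ taken along imaginary frequencies is finite. For small $z<0$, the operator in Eq.~(\ref{schur}) lies between $O+|z|/2$ and $O+2|z|$, and $J=J_0+O(z)$ in $\mathcal H$. Monotone convergence therefore gives
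\[
\lambda(0)=\lambda_G(0)+\sup_{\eta\in\mathcal D}\big[2\ip{J_0}{\eta}-\ip{\eta}{O\eta}\big].
\]
Likewise $\tilde O\ge0$, and $\sum_\alpha\lambda_\alpha=\sup_\xi[2\ip{\tilde J}{\xi}-\ip{\xi}{\tilde O\xi}]$. The substitution $L\xi=\eta+\tilde g$ shows that the second supremum equals the first plus $2\ip{J_0}{\tilde g}+\ip{\tilde g}{O\tilde g}$. By Eq.~(\ref{poly}), this addition is $\lambda_G(0)-\src(0)+O(C^3)$. Hence
\begin{equation}
\lambda(0)-\sum_\alpha\lambda_\alpha=\src(0)+O(C^3R^{2\ell+1}).
\label{sumrule}
\end{equation}
The right side is positive for small $C$ and every $\ell\ge2$, by Eq.~(\ref{allell}). For the quadrupole the 2PN term is positive as well, because $m_4\le r^4m$.

Finally, $\src(0)$ has no scheme-independent value at the next order. An allowed change of basis multiplies $\lambda$ by $1+\epsilon M^2\omega^2$, with $\epsilon$ arbitrary. For $\ell=2$, the running between two renormalization lengths $r_0$ and $r_0'$ is of this type, with $\epsilon=\frac{428}{105}\ln(r_0'/r_0)$ \cite{MS}. The Newtonian response tends to $-2M_2/(3\omega^2)$ at large $|z|$, which is the familiar energy-weighted sum rule \cite{Reis}. The change therefore shifts the polynomial asymptote by $-\frac23\epsilon M^2M_2$, which is of order $C^3R^5$.

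\section{Discussion and Conclusions}

We have shown that, through 2PN order, a perfect-fluid star responds to tides as a set of oscillators plus a local worldline term. The oscillators are the modes of a frequency-independent self-adjoint operator, and their deformabilities are given by overlap integrals in Eq.~(\ref{weights}). The local term is the non-pole sector left open in Ref.~\cite{MR}. It is nonzero, and it can be computed from the equilibrium density without solving any mode problem.

Equation~(\ref{sumrule}) implies that the Newtonian identity $\lambda(0)=\sum_\alpha\lambda_\alpha$ fails at 1PN order, however many fluid modes are kept. An oscillator model that reproduces both the poles and the static deformability needs the extra operator $\frac14\src E_{IJ}E^{IJ}$. For a uniform density profile the missing fraction of the incompressible deformability is
\begin{equation}
\frac{\src(0)}{\lambda(0)}=\frac{2}{35}C+\frac{4352}{3675}C^2+O(C^3),
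\label{fraction}
\end{equation}
and these two terms give about $3.5\%$ at $C=0.15$. This is the size of the $f$-mode mismatch reported in Ref.~\cite{Heg2}, although that mismatch has other sources too.

Physically, $\src$ is the polynomial part of the response in the window $M/R^3\ll|\omega|^2\ll1/R^2$, where the matter falls freely in the tidal field. Its positive sign does not conflict with the negative constant found in Ref.~\cite{MS}, which refers to $\omega\to\infty$ in a basis fixed at the stellar surface.

\appendix

\section{Reduction of the field equations}
\label{appA}

We start from the even-parity equations of Lindblom and Detweiler \cite{LD}, with their factors of $r^\ell$ absorbed into the variables. In the notation of Sec.~III they are
\begin{align}
(fB)'&=-\sigma B/r+H+K-4\sigma v/r^2,\label{A1}\\
rK'&=H+kB/r-(1-a)K-2\sigma\zeta/(fr),\label{A2}\\
\Theta&=\frac{\sqrt f}{r^2}\Big(\frac{r^2\zeta}{\sqrt f}\Big)'+\frac{2kv}{r^2}-\frac H2-K,\label{A3}\\
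P&=-w\big(a\zeta/r+\omega^2v/N^2+H/2\big),\label{A4}\\
\Delta H&=-2\Pi-kfaB/r-\omega^2r(rK-fB)/N^2+[n+af(1-a)]K,\label{A5}\\
\omega^2\Big[\frac{\zeta/f-B}{N^2}+\Big(\frac{v}{N^2}\Big)'\Big]&=\Big(\frac{\rho'}{w}-\frac{p'}{\Gamma p}\Big)\frac Pw .\label{A6}
\end{align}
The last is the radial Euler equation, simplified with the angular one, Eq.~(\ref{A4}). The background satisfies
\begin{equation}
\begin{gathered}
\Delta=k-f(1-a),\qquad rf'=2(fa-\sigma),\qquad r\mu'/\mu=\sigma/f,\\
r\Delta'=n-\Delta+\sigma(3-a),\qquad rfa'=f-1+fa+\sigma(1+a)-2fa^2 .
\end{gathered}
\label{bg}
\end{equation}
Put $y=rK-fB$, $\eta=\zeta-rK/2$ and $\phi=(H+aK)/2$. Then Eqs.~(\ref{A1})--(\ref{A5}) are equivalent to
\begin{align*}
rfy'+(k+\sigma)y&=r\Delta K-2\sigma(\eta-2fv/r),\\
rfK'+\sigma K&=2f\phi+(k-f)K-ky/r-2\sigma\eta/r,\\
r\Theta&=r\eta'+(2-a)\eta+2kv/r+k(rK-y)/(2f),\\
P&=-w(a\eta/r+\omega^2v/N^2+\phi),\\
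2\Delta\phi&=-2\Pi-\omega^2ry/N^2+kay/r+nK .
\end{align*}
Substitute $y=\Delta Z$, $\eta=X-kZ/2$ and $v=u+rZ/2$, and eliminate $\phi$ with the last line. The first four lines become Eqs.~(\ref{Kdef}), (\ref{EZ}), (\ref{Tdef}) and (\ref{Eu}), respectively.

By Eq.~(\ref{Kdef}), the left side of Eq.~(\ref{A6}) equals
\begin{equation}
\frac{\omega^2}{N^2}\Big[\frac{DX}{f\Delta}+\frac{2\sigma u}{r\Delta}-\frac{nZ}{2\Delta}\Big]+\Big(\frac{\omega^2u}{N^2}\Big)' .
\label{curl}
\end{equation}
Eliminate $\omega^2u$ with Eq.~(\ref{Eu}), $K'$ with Eq.~(\ref{EZ}), and $X'$ with Eq.~(\ref{Tdef}). The terms in $\omega^2Z$, $\rho'$ and $\Theta$ cancel. What remains is $D/(\sigma\Delta)$ times Eq.~(\ref{EX}). The coefficients of $\omega^2X$, $u$ and $\Pi'$ agree at once. Those of $K$, $Z$, $\Pi$ and $X$ agree by the following consequences of Eq.~(\ref{bg}):
\begin{align*}
\frac{2\sigma f-rf\Delta'}{\Delta}+\gamma-\sigma&=\frac{kD}{\Delta},\\
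fa+k-f-\sigma&=D,\\
\frac{a-2}{\sigma}+\frac{2D+r\Delta'-n}{\Delta^2}&=\frac{D}{\sigma\Delta}\Big(\frac\sigma f-2+a-\frac{k\sigma}{f\Delta}\Big),\\
\frac{2\sigma a}{\Delta}+ra'-a\Big(3-a+\frac{k\sigma}{f\Delta}\Big)-\frac{n\sigma}{f\Delta}&=-\frac{bD}{f\Delta}.
\end{align*}
Every step is reversible, since $\Delta$ and $D$ are positive.

\section{Regularity of the metric-mediated couplings}
\label{appB}

Here we prove Eq.~(\ref{reg}). At $C=0$ with $s$ fixed, Eq.~(\ref{form}) gives
\begin{equation}
FZ=\Big(\frac{k(rZ)'}{2r^2},\;-\frac{Z'}{2}-\frac{kZ}{2r}+\frac{srZ}{4}\Big),\qquad
\dv FZ=\frac{k}{2r}\Big(Z''-\frac{2kZ}{r^2}+sZ\Big)=-\frac{k}{2r}\,GZ,
\label{divF}
\end{equation}
as distributions on $(0,1)$. Since $e$ is supported at $r=1$, the vector $J$ is divergence free for every $s$. Thus $h_0$ and $J_2$ lie in $\mathcal H_0$.

Equation~(\ref{divF}) also gives $\dv\mathcal K\xi=-kF^\dagger\xi/(2r)$, which is linear in $s$. Comparing powers of $s$ at $C=0$,
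\[
\dv\mathcal K_1\xi=-\frac{4\pi k}{n}\hat\rho\,\xi_h,\qquad \dv S\xi=0 .
\]
So $\mathcal K_1|_{C=0}$ maps $\mathcal H$ boundedly into $\mathcal D$, and $S$ maps $\mathcal H$ into $\mathcal H_0$. Because $S$ is symmetric, $S=\mathsf PS\mathsf P$, where $\mathsf P$ is the orthogonal projection onto $\mathcal H_0$. The norms of $\mathcal D$ and $\mathcal H$ agree on $\mathcal H_0$. Hence $\mathsf P$ is bounded from $\mathcal H$ to $\mathcal D$ and, by duality, from $\mathcal D^*$ to $\mathcal H$. This proves the claim about $S$.

For the remaining claims, we show that the vectors in question have $\xi_r=O(r^{\ell-1})$, $\xi_r'=O(r^{\ell-2})$ and $\xi_h=O(r^\ell)$ on $(0,1)$. Such vectors have bounded divergence and so lie in $\mathcal D$.

With $\hat m=m/C$, the operator $V$ acts as
\[
(V\xi)_r=\frac{k(rK-nZ)}{2r^2}-\frac{\hat m}{r^3}\Big(4\xi_r+\frac{2k\xi_h}{r}\Big),\qquad
(V\xi)_h=-\frac K2-\frac{\hat m\,\xi_r}{r^2},
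\]
where $(Z,K)$ is the static field induced by $\xi$. It obeys
\[
rZ'=rK-kZ-\frac{2\hat\sigma}{n}\Big(\xi_r-\frac{2\xi_h}{r}\Big),\qquad
rK'=kK-\frac{knZ+2\hat\sigma\xi_r}{r}.
\]
At $C=0$, the vector $J$ is a constant multiple of $FZ_+$ up to $O(s^3)$. The components of $J_2$ are therefore multiples of $r^{\ell+3}$ and $r^{\ell+4}$. For $\xi=J_2$, variation of constants shows that $Z$, $rZ'$, $rK$ and $r^2K'$ are all $O(r^{\ell+1})$. The required bounds on $VJ_2$ follow, using only that $\hat\rho$ is bounded.

Next, $T^{-1}=T_0^{-1}-C\mathcal K_1|_{C=0}+O(C^2)$, and the second term maps into $\mathcal D$. It remains to treat $T_0^{-1}J=T_0^{-1}FZ$, where $Z\propto G^{-1}e$. Its radial component is
\[
\frac{nkN^2}{2r^2}\Big(\frac{rK}{\Delta}-Z+\frac{faZ}{D}\Big),
\]
and its angular component is a combination of $K$ and $Z/r$ with bounded coefficients. Here $(Z,rK)$ is the regular solution of the first-order system belonging to $G$. That system differs from the flat static one by $O(r^2)$ terms that are analytic in $(C,s)$. Volterra iteration shows that the Taylor coefficients of $Z$, $rZ'$, $rK$ and $r^2K'$ are again $O(r^{\ell+1})$. Through first order in $C$ we may replace $D$ by $n$ in the displayed expression, because $a=O(C)$. The remaining coefficients are Lipschitz functions of $r$, even across density jumps. Hence $h\in\mathcal D$.

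\section{Two checks}
\label{appC}

The terms linear in $M$ can be checked without the stellar equations. With $y=\sin^2(\theta/2)$, a point mass scatters gravitational waves with helicity-preserving and helicity-reversing amplitudes $M(1-y)^2/y$ and $My$ \cite{Dolan}. For a cloud of free particles, $M$ is replaced by the form factor
\[
\sum_{j\ge0}\frac{(-4\omega^2y)^j}{(2j+1)!}M_{2j}.
\]
The $\ell=2$ Wigner functions for the two channels are $(1-y)^2$ and $y^2$. Projecting the $j$-th term on them amounts to averaging $y^{j-1}$ over $[0,1]$ with weights $5(1-y)^4$ and $5y^4$. The even-parity amplitude is the half-sum of the two channels, which gives $1$, $\frac12$ and $\frac8{21}$ for $j=1,2,3$. Its finite-size part is therefore proportional to
\[
-\frac23\omega^2M_2+\frac1{15}\omega^4M_4-\frac{32}{6615}\omega^6M_6+\dots,
\]
which is $\omega^4$ times Eq.~(\ref{born}).

The term quadratic in $M$ can be checked on the uniform incompressible star. This is the limit $\Gamma\to\infty$, opposite to the one used in Sec.~IV. It lies outside our hypotheses, but Eq.~(\ref{result}) does not involve $\Gamma$. Here $D=n$, $N=(3\sqrt{1-2C}-\sqrt f)/2$ and $\Theta=0$, and the expression (\ref{curl}) vanishes. Together with Eqs.~(\ref{Kdef}), (\ref{EZ}) and (\ref{Eu}), these conditions have two regular power-series solutions. Three terms of each series suffice at 2PN order. Imposing $\Pi(R)=0$ and matching to Eq.~(\ref{series}) gives
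\begin{equation}
\frac{\lambda}{R^5}=\frac{1-\big(5+\frac z{14}\big)C+\big(\frac{17723}{1764}-\frac{1325}{3969}z+\frac{16}{3969}z^2\big)C^2}
{2-\frac52z+\big(\frac{10}7-\frac{17}{14}z\big)C+\big(\frac{1601}{294}-\frac{9005}{1176}z-\frac{163}{84}z^2\big)C^2}+O(C^3).
\end{equation}
At $z=0$ this is the known expansion $\frac12-\frac{20}7C+\frac{2515}{441}C^2$ \cite{Chan}. Expanding in $C$ and taking the polynomial part in $z$ gives
\[
\frac{\src}{R^5}=\frac{C}{35}+\Big(\frac{1576}{3675}-\frac{32}{19845}z\Big)C^2 .
\]
Equation~(\ref{result}) with $m=Mr^3/R^3$ gives the same expression.

\section{Approximations and limitations}

We have treated the linear, conservative response of a nonrotating perfect fluid. Equation~(\ref{schur}) is exact in the compactness wherever its inverses exist, but Eqs.~(\ref{main}) and (\ref{sumrule}) are PN statements. Their remainders are bounded in terms of $\ell$, the suprema of $\hat\rho$ and $\beta/\hat\rho$, and, for Eq.~(\ref{main}), the size of $z$ and its distance from the Newtonian spectrum. We have not evaluated these constants.

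At neutron-star compactness, the second term of Eq.~(\ref{fraction}) exceeds the first. The truncated series should therefore not be used as a precision estimate there. The closed 2PN formula has been given only for $\ell=2$. For higher multipoles we have given the leading term, and Eq.~(\ref{ric}) determines the rest.

\end{document}
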